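\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\orb}{orb}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\PSL}{PSL}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[Rank gain via reduced fibres]{Rank gain over extensions with prescribed Galois groups: a short proof via reduced fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

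\begin{abstract}
We give a short proof of the criterion of Im and K\"onig which, conditional on the parity conjecture, produces rank gain of elliptic curves over $G$-extensions from a regular realization of $G$. The original proof depends on theorems about decomposition groups in specializations of Galois covers. We replace them by an elementary lemma: at almost every prime $p$, a fibre meeting a given fibre transversally has the same residue fields as the reduced given fibre. The resulting set of admissible primes is explicit and has density $1/2$. The argument also applies to abelian varieties with semistable reduction of odd toric rank.
\end{abstract}
\maketitle

\section{Introduction}

A basic problem about an elliptic curve $E$ over a number field $K$ is to decide over which finite extensions of $K$ its rank grows. For quadratic extensions this amounts to the study of quadratic twists. In higher degree one can sort the extensions by Galois group. If $G\le S_n$ is transitive, we call an extension $F/K$ of degree $n$ a \emph{$G$-extension} when the Galois group of its Galois closure, acting on the $n$ embeddings of $F$, is isomorphic to $G$ as a permutation group. Im and K\"onig \cite{IK} raised the following question, in several degrees of strength.

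\begin{question}\label{ques}
Given $K$ and $G$, which elliptic curves over $K$ gain rank over infinitely many pairwise linearly disjoint $G$-extensions?
\end{question}

For $G=S_n$, $n\ge2$, all of them do. This is due to Lemke Oliver and Thorne \cite{LOT} for $K=\qq$; see Choi and Im \cite{CI} for general $K$. Those results are unconditional and come from constructing points. For other groups such constructions are scarce, and one uses root numbers together with the parity conjecture, as in \cite{Dok} and the survey \cite{CKD}. The main theorem of \cite{IK} is a general criterion of this second kind. The purpose of this note is to prove it by simpler means.

\section{Main results}

Write $W(E/K)=\pm1$ for the root number of $E$ over $K$. The parity conjecture is the assertion that $W(E/K)=(-1)^{\rank E(K)}$ for all $E$ and $K$. An extension $L/K(t)$ is \emph{$K$-regular} if $L\cap\overline K=K$. For $H\le S_n$, let $\orb(H)$ be the set of orbits of $H$ on $\{1,\dots,n\}$. The following is \cite[Theorem 2.1]{IK}, with ``positive density'' sharpened to ``density $1/2$''.

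\begin{theorem}\label{thm:main}
Assume the parity conjecture. Let $K$ be a number field and $L/K(t)$ a $K$-regular Galois extension whose group is a transitive subgroup $G\le S_n$. Suppose that
\begin{itemize}
\item[i)] $G\not\le A_n$, or
\item[ii)] for some branch point $b\in\mathbb P^1(K)$, with inertia and decomposition groups $I\trianglelefteq D$, and some $x\in D$, the number $n-|\orb(\langle I,x\rangle)|$ is odd.
\end{itemize}
Then there is a set $\cS$ of primes of $K$, of density $1/2$, such that every elliptic curve over $K$ with multiplicative reduction at some $p\in\cS$ gains rank over infinitely many pairwise linearly disjoint $G$-extensions of $K$.
\end{theorem}

Up to finitely many exceptions, $\cS$ consists of the primes inert in a quadratic extension of $K$. For $G\le A_n$ this extension is $K(\sqrt\delta)$, where $\delta$ is the discriminant of the reduced fibre over $b$ of the associated cover of degree $n$. From this description we also recover \cite[Theorem 2.2]{IK}.

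\begin{cor}\label{cor:psl}
Assume the parity conjecture. Let $\ell\equiv3\pmod 8$ be a prime number and $K$ a number field with $\sqrt{-1}\notin K$. For $G=\PSL_2(\ell)\le S_{\ell+1}$, the conclusion of Theorem \ref{thm:main} holds with a set $\cS$ containing almost all primes inert in $K(\sqrt{-1})$.
\end{cor}

Here and below, ``almost all'' means ``all but finitely many''.

We keep the overall plan of \cite{IK}, which is to find two specializations whose local root numbers differ at exactly one prime $p$. The difficulty lies at that prime. In \cite{IK}, case i) is handled by a theorem of D\`ebes and Ghazi \cite[Theorem 1.2]{DG} on prescribed Frobenius classes. Case ii) is handled by a theorem of K\"onig, Legrand and Neftin \cite[Theorem 4.1]{KLN} on decomposition groups of ramified specializations. The latter extends work of Beckmann \cite{Bec}, and is proved using Eisenstein's theorem on algebraic power series and Galois theory over a two-dimensional complete local ring.

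None of these results enters our proof of Theorem \ref{thm:main}. The root number at $p$ depends only on residue degrees in the extension of degree $n$, so decomposition groups at $p$ in the Galois closure need not be computed. Lemma \ref{lem:key} reads off the residue degrees from two identities in a Dedekind domain. The remaining tools are Hilbert's irreducibility theorem, weak approximation, Krasner's lemma, and the fact that half of all primes are inert in a given quadratic extension.

For branch points, the statement of Lemma \ref{lem:key} can also be deduced from \cite{KLN}; what we contribute is the direct proof and the observation that the lemma suffices. The principle used in that proof, that an order with principal radical is maximal, is classical. It underlies the criteria of Eisenstein, Dedekind and Uchida \cite{Uch}. The results of \cite{IK} on $A_n$ at an arbitrary prime come from a separate construction of Mestre, and we do not revisit them.

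Section \ref{sec:pre} collects standard facts, and Section \ref{sec:proof} contains the proofs. Section \ref{sec:ab} treats abelian varieties.

\section{Prerequisites}\label{sec:pre}

\subsection{Specializations and their completions}
Fix a $K$-regular Galois extension $L/K(t)$ with transitive group $G\le S_n$. Let $G_1$ be a point stabilizer and $B$ the integral closure of $K[t]$ in $L^{G_1}$. Then $B$ is a Dedekind domain, free of rank $n$ over $K[t]$. The \emph{reduced fibre} over $b\in K$ is
\[
F_b=B/\rad\big((t-b)B\big),
\]
a finite product of number fields. Put $m_b=\dim_KF_b$, and let
\[
\chi_b\colon\Gal(\overline K/K)\to\{\pm1\}
\]
be the sign of the Galois action on the $m_b$ elements of $\Hom_K(F_b,\overline K)$. This is the character attached to the discriminant of $F_b$. For a prime $p$ unramified in $F_b$, we write $\chi_b(p)$ for its value on Frobenius. If $b$ is not a branch point, then $F_b=B/(t-b)B$ and $m_b=n$.

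We recall two standard facts.
\begin{itemize}
\item[(A)] \emph{Let $I\trianglelefteq D$ be inertia and decomposition groups at $b$. Then $I$ is cyclic, and $\Hom_K(F_b,\overline K)$ can be identified with $\orb(I)$ so that Galois acts through a surjection $\Gal(\overline K/K)\to D/I$.}

Indeed, over $b$ the geometric points of the curve of $L$ form the set $I\backslash G$, on which Galois acts through the residual Galois group $D/I$. Those of its quotient by $G_1$ form $I\backslash G/G_1=\orb(I)$. Cf.\ \cite[Chapter I, \S7]{Ser}.

\item[(B)] \emph{If $a\in K$ is not a branch point and $v$ is a place of $K$, then $F_{a'}\otimes K_v\cong F_a\otimes K_v$ for all $a'\in K$ sufficiently close to $a$ at $v$.}

This is Krasner's lemma (continuity of roots, if $v$ is archimedean), applied to the characteristic polynomial of an element of $B$ whose image generates $F_a$.
\end{itemize}

We use Hilbert's irreducibility theorem in its classical form \cite[Chapter 9]{Lang}: if $N$ is a number field, an irreducible polynomial in $N(u)[X]$ remains irreducible over $N$ for infinitely many values of $u$ in $\zz$. The following consequence is well known (cf.\ \cite[Proposition 2.1]{PV}).

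\begin{lemma}\label{lem:hilbert}
Let $N/K$ be a finite extension, $\Sigma$ a finite set of places of $K$, and $U_v\subseteq K_v$ a non-empty open set for each $v\in\Sigma$. Then there is $a\in K$, lying in every $U_v$, such that $F_a/K$ is a $G$-extension with Galois closure linearly disjoint from $N$.
\end{lemma}

\begin{proof}
Let $P(t,X)\in K[t][X]$ be the minimal polynomial of an integral primitive element of $L$. By regularity, $P$ is irreducible over $N(t)$. Weak approximation gives $a_0\in K$ lying in every $U_v$. Take an integer $k>0$ divisible by a high power of each finite prime in $\Sigma$, and substitute
\[
t=a_0+\frac{k}{1+ku},
\]
so that $N(t)=N(u)$. For $u\in\zz$ with $|u|$ large, the resulting value $a$ of $t$ lies in every $U_v$. By Hilbert's theorem, $P(a,X)$ is irreducible over $N$ for some such $a$. The residue field of $L$ at $a$ then has group $G$ and is linearly disjoint from $N$, and $F_a$ is its subfield fixed by $G_1$.
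\end{proof}

\subsection{Root numbers of elliptic curves}
Let $E/K$ be an elliptic curve, $F$ a finite product of finite extensions of $K$, and $v$ a place of $K$. Denote by $W_v(E/F)$ the product of the local root numbers of $E$ at the places of $F$ above $v$. For fixed $E$, it depends only on the $K_v$-algebra $F\otimes K_v$. If $F$ is a field, then $W(E/F)=\prod_vW_v(E/F)$.

The local root number is $+1$ for good or non-split multiplicative reduction, and $-1$ for split multiplicative reduction (see \cite[\S2.2]{CKD}). Suppose that $E$ has multiplicative reduction at $p$, and put $\varepsilon=1$ in the split case and $\varepsilon=-1$ otherwise. Non-split reduction becomes split exactly in the extensions of even residue degree. Writing $f(q/p)$ for the residue degree, we therefore have
\begin{equation}\label{eq:root}
W_p(E/F)=\prod_{q\mid p}\big(-\varepsilon^{f(q/p)}\big).
\end{equation}
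If $p$ is unramified in $F_b$, the residue degrees in $F_b$ are the cycle lengths of Frobenius on $\Hom_K(F_b,\overline K)$. Since $-\varepsilon^f=(-\varepsilon)^f(-1)^{f-1}$, formula \eqref{eq:root} then becomes
\begin{equation}\label{eq:unram}
W_p(E/F_b)=(-\varepsilon)^{m_b}\chi_b(p).
\end{equation}
This is a local form of a known formula; compare \cite[Corollary 2]{Dok}.

\section{Proof of the main results}\label{sec:proof}

\subsection{Preparations}
The first statement is the local ingredient. In it, $b$ may or may not be a branch point.

\begin{lemma}\label{lem:key}
Let $b\in K$. For almost all primes $p$ of $K$ the following holds. If $a\in K$ is not a branch point and $v_p(a-b)=1$, then the primes above $p$ in $F_a$ and in $F_b$ correspond bijectively, with equal residue degrees.
\end{lemma}

\begin{proof}
We may assume $b=0$. An ideal of a Dedekind domain is generated by any one of its non-zero elements together with a suitable second element. So $\rad(tB)=(z,t^2)$ for some $z\in B$. This ideal contains $t$, and its $n$-th power lies in $tB$. Hence there are $r,s,w\in B$ with
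\begin{equation}\label{eq:ids}
t(1-ts)=zr,\qquad z^n=tw.
\end{equation}

Fix a $K[t]$-basis of $B$. Let $R\subset K$ be the valuation ring of $p$, let $R_0$ be its integral closure in $F_0=B/(z,t)$, and let $\cB$ be the $R[t]$-span of the basis. For almost all $p$, the module $\cB$ is a ring containing $z,r,s,w$, the prime $p$ is unramified in $F_0$, and $\cB/(z,t)=R_0$. To see the last point, make the same construction over $\cO_K[1/M]$, for an integer $M$ clearing all denominators. The quotient by $(z,t)$ is then a finite $\cO_K[1/M]$-algebra with generic fibre $F_0$, so it maps to the maximal order with finite kernel and cokernel.

Take such a $p$, and let $a$ be as in the statement. Then $\cO=\cB/(t-a)$ is an $R$-order in $F_a$. Since $\cO$ is finite over $R$, its Jacobson radical contains $a$. Setting $t=a$ in \eqref{eq:ids} shows that $z$ divides $a$ in $\cO$, because $1-as$ is a unit, and that $z$ lies in the Jacobson radical. As $a$ generates $pR$, we obtain
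\[
\cO/z\cO=\cB/(z,t,a)=R_0/pR_0 .
\]
The right side is the product of the residue fields of $F_0$ above $p$. Thus $z\cO$ is the whole Jacobson radical. So in each localization of $\cO$ at a maximal ideal, that ideal is generated by the non-zero-divisor $z$, and the localization is a discrete valuation ring \cite[Chapter I, Proposition 2]{Ser}. Therefore $\cO$ is the integral closure of $R$ in $F_a$, and $\cO/z\cO$ is also the product of the residue fields of $F_a$ above $p$.
\end{proof}

The second statement is the passage from local to global signs, which follows the idea of \cite[Section 4]{IK}.

\begin{prop}\label{prop:glue}
Assume the parity conjecture. Let $E/K$ be an elliptic curve and $p$ a prime of $K$. Suppose that $W_p(E/F_{a_1})\ne W_p(E/F_{a_2})$ for two non-branch points $a_1,a_2\in K$. Then $E$ gains rank over infinitely many pairwise linearly disjoint $G$-extensions of $K$.
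\end{prop}

\begin{proof}
Let $N$ be the compositum of the extensions found so far, starting with $N=K$. Let $\Sigma$ consist of $p$, the archimedean places and the bad primes of $E$. By Lemma \ref{lem:hilbert} there are $G$-extensions $F_a$ and $F_{a'}$, each linearly disjoint from $N$, such that $a$ is close to $a_1$ at all places of $\Sigma$, while $a'$ is close to $a_2$ at $p$ and to $a_1$ at the other places of $\Sigma$. By (B), the signs $W_v(E/F_a)$ and $W_v(E/F_{a'})$ differ for $v=p$ and agree for the other $v\in\Sigma$. Outside $\Sigma$ both equal $1$. Hence $W(E/F_a)=-W(E/F_{a'})$, and one of the two differs from $W(E/K)$. Over that field the rank of $E$ changes parity, so it grows. Add this field to the list and repeat.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{proof}
We first find $b,c\in K$ with
\begin{equation}\label{eq:pair}
m_b\equiv m_c\pmod 2\qquad\text{and}\qquad\chi_b\ne\chi_c .
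\end{equation}

Suppose $G\not\le A_n$. Two applications of Lemma \ref{lem:hilbert} give $G$-extensions $F_b$ and $F_c$ with linearly disjoint Galois closures. The characters $\chi_b$ and $\chi_c$ cut out quadratic subfields of these closures, so they are distinct. Also $m_b=m_c=n$.

Suppose $G\le A_n$, and take $b,I,x$ as in ii). After a M\"obius change of $t$, we may assume $b\ne\infty$. Let $c\in K$ be any non-branch point, so that $m_c=n$ and $\chi_c=1$ by (A). Since $I$ is generated by an even permutation, $m_b=|\orb(I)|\equiv n\pmod 2$. The element $x$ permutes $\orb(I)$ with $|\orb(\langle I,x\rangle)|$ cycles, so with sign
\[
(-1)^{m_b-|\orb(\langle I,x\rangle)|}=(-1)^{n-|\orb(\langle I,x\rangle)|}=-1.
\]
By (A), $\chi_b\neq1$. This establishes \eqref{eq:pair} in both cases.

Let $\cS$ be the set of primes $p$ which are unramified in $F_b$ and $F_c$, satisfy Lemma \ref{lem:key} for both $b$ and $c$, and have $\chi_b(p)\ne\chi_c(p)$. These are almost all of the primes inert in the quadratic extension cut out by $\chi_b\chi_c$, so $\cS$ has density $1/2$.

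Let $E$ have multiplicative reduction at $p\in\cS$. Choose non-branch points $a_1,a_2\in K$ with $v_p(a_1-b)=v_p(a_2-c)=1$. Lemma \ref{lem:key}, \eqref{eq:root} and \eqref{eq:unram} give
\begin{align*}
W_p(E/F_{a_1})&=W_p(E/F_b)=(-\varepsilon)^{m_b}\chi_b(p),\\
W_p(E/F_{a_2})&=W_p(E/F_c)=(-\varepsilon)^{m_c}\chi_c(p).
\end{align*}
These signs are opposite, and Proposition \ref{prop:glue} finishes the proof.
\end{proof}

\begin{remark}
Im and K\"onig observe after their proof that in case i) almost all primes are admissible. This refinement follows from Weil's bound for character sums. Let $\Delta(t)$ be the discriminant of $B$ over $K[t]$. Since $K(t)(\sqrt\Delta)$ is a quadratic subextension of $L$, regularity shows that $\Delta$ is not a constant times a square, and the same is true modulo almost all $p$. The sum of the quadratic residue symbols $\big(\frac{\Delta(a)}p\big)$ over $a$ modulo $p$ then has absolute value at most $\deg(\Delta)\sqrt{\mathrm Np}$ by \cite[Theorem 5.41]{LN}. So both signs occur once the norm $\mathrm Np$ is large. For almost all $p$, a non-zero symbol implies that $p$ is unramified in $F_a$ and that $\chi_a(p)$ equals the symbol. Now apply \eqref{eq:unram} and Proposition \ref{prop:glue}.
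\end{remark}

\subsection{An example}

\begin{example}
Let $L=\qq(y)$ and $t=y^2+y^{-2}$, so that $G\le A_4$ is the Klein group and $B=\qq[y,y^{-1}]$. We have $t\pm2=(y\pm y^{-1})^2$. The reduced fibre over $b=-2$ is $\qq(\sqrt{-1})$, so $\cS$ consists of almost all primes $p\equiv3\pmod4$. For such $p$ and $a=b+p$, the fibre is $F_a=\qq(\sqrt p,\sqrt{p-4})$. It has a single prime above $p$, of residue degree $2$, just as $\qq(\sqrt{-1})$ does. In the proof of Lemma \ref{lem:key} one can take $z=y+y^{-1}$, which specializes to the uniformizer $\sqrt p$.
\end{example}

\subsection{Projective linear groups: Proof of Corollary \ref{cor:psl}}

\begin{proof}
We use the same realization and group theory as \cite{IK}. There is a $\qq$-regular Galois extension of $\qq(t)$ with group $\PSL_2(\ell)\le A_{\ell+1}$ and a rational branch point $b$ of index $2$ at which the residue field contains $\sqrt{-1}$; see \cite[Chapter I, Corollary 8.10]{MM} and the proof of \cite[Theorem 5.3]{KLN}. Arrange that $b\neq\infty$ and extend constants to $K$.

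The group $D$ centralizes the involution generating $I$. The centralizer of this involution has order $\ell+1$ \cite[Chapter II.8]{Hup}, which is prime to the order $\ell(\ell-1)/2$ of a point stabilizer. Hence $D$ acts freely on the $\ell+1$ points, and $D/I$ acts freely on $\orb(I)$. Since $|\orb(I)|=(\ell+1)/2\equiv2\pmod4$, an element of even order in $D/I$ acts as a product of an odd number of cycles of even length, so it is odd. For almost all $p$ inert in $K(\sqrt{-1})$, the Frobenius in $D/I$ is defined and has even order, whence $\chi_b(p)=-1$. Almost all of these primes therefore lie in the set $\cS$ of Section \ref{sec:main}.
\end{proof}

\section{An extension to abelian varieties}\label{sec:ab}

Section 5 of \cite{IK} treats certain Jacobians whose stable reduction at some prime has one Galois orbit of nodes. The proof above applies under a condition on the toric rank alone.

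\begin{theorem}
Assume the parity conjecture for abelian varieties, and let $K$, $G$ and $\cS$ be as in the proof of Theorem \ref{thm:main}. Let $A/K$ be an abelian variety with semistable reduction of odd toric rank at some $p\in\cS$. Then $A$ gains rank over infinitely many pairwise linearly disjoint $G$-extensions of $K$.
\end{theorem}

\begin{proof}
Let $\Lambda$ be the character group of the toric part of the reduction at $p$, and $\varphi$ the Frobenius acting on $\Lambda$. The local root number of a semistable abelian variety is $(-1)^{\rank\Lambda^{\varphi}}$; see \cite[\S3]{DD}. Since $\varphi$ has finite order, this equals $\det(-\varphi)$. A base extension of residue degree $f$ preserves semistability and $\Lambda$, and replaces $\varphi$ by $\varphi^f$. As $\Lambda$ has odd rank, the root number becomes $\det(-\varphi^f)=-\varepsilon^f$, where $\varepsilon=\det\varphi=\pm1$. Thus \eqref{eq:root} holds for $A$. The only other properties of root numbers used in Section \ref{sec:proof} are the factorization into local terms and their triviality at good primes, and both hold for abelian varieties.
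\end{proof}

\end{document}
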